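\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\smallheading}[1]{\subsubsection*{#1}}
\newcommand{\pcs}[1]{\lVert #1 \rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Thompson's group $F$ and the generic idempotent:\\
a proof without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fiore and Leinster proved that in the monoidal category freely generated by an
object $A$ and an isomorphism $A \otimes A \to A$, the automorphisms of $A$
form Thompson's group $F$.  We give a short, self-contained proof from the
piecewise linear definition of $F$, using arbitrary finite subsets of an
interval in place of binary trees.
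\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper gives an elementary proof of Fiore and Leinster's
characterization~\cite{FL} of Thompson's group $F$.  They showed that an
isomorphism $A \otimes A \to A$, subject to no further conditions, produces
exactly $F$'s worth of automorphisms of $A$.

The substance of the theorem is a statement about relations.  It is easy to
build a dyadic piecewise linear homeomorphism $f$ out of copies of the halving
map $[0,2] \to [0,1]$.  Given an isomorphism $\mu\colon M \otimes M \to M$ in
a monoidal category, one can then follow the same recipe with $\mu$ in place
of halving.  What has to be shown is that the outcome depends on $f$ alone.
This is usually done by bringing recipes into a standard form, a pair of
binary trees, and studying how such pairs are identified and multiplied.

We avoid comparing recipes.  To \emph{every} finite set $X$ of points cutting
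$[0,1]$ into $p$ pieces we attach an isomorphism
$\mu_X\colon M^{\otimes p} \to M$.  If $1/2 \in X$, we treat the two halves
separately and combine them with $\mu$.  If not, we take any isomorphism we
like.  Then every recipe for $f$ turns out to have the outcome
\[
\mu_{f(X)} \circ \mu_X^{-1}
\]
once $X$ is large enough, and this expression does not mention the recipe.
The arbitrary choices are what make the argument short.  Having allowed all
finite sets, we never need to check that a subdivision is of a special kind or
that $f$ keeps it so, and the common refinement of two subdivisions is just
their union.

Here is the statement, with terminology as in~\S\ref{sec:term}.

\begin{thm}[Fiore and Leinster]
\label{thm:main}
If $(A, \alpha)$ is an idempotent object freely generating a monoidal category
$\cat{A}$, then $\Aut_{\cat{A}}(A) \cong F$.
\end{thm}

The proof also shows that $\cat{A}$ exists, and determines all its objects and
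maps.  It assumes no theorem about $F$ or about monoidal categories.

\smallheading{Related work}

The proof in~\cite[\S 3]{FL} builds $\cat{A}$ by applying three left adjoints,
passing through operads and multicategories.  It shows that the category of
forests has pullbacks, describes the free groupoid on that category by spans,
and matches composition of spans with multiplication of tree pairs.  That
tree pairs describe the piecewise linear group is quoted from Cannon, Floyd
and Parry~\cite{CFP}.  None of these steps is needed here.

The closest earlier argument is a second one, sketched at the end
of~\cite[\S 2]{FL}.  From it we take the plan of verifying the universal
property directly for a groupoid of piecewise linear maps.  The sketch factors
each map through two forests and defines its image from the factorization.  It
leaves three calculations to the reader: that the image is independent of the
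factorization, that it respects composition, and that it respects tensor
products.  Lemmas~\ref{lemma:family} and~\ref{lemma:realize} below replace
both the forests and these calculations.  Lemma~\ref{lemma:generate} is a weak
form of the standard factorization in~\cite[\S 2]{CFP}.

The same groupoid has been studied by Brown~\cite{Bro}, together with its
strictly associative product, and by Belk~\cite[\S 7.2]{Belk}, who obtains it
as a groupoid of fractions of forests.  A version of it appears in Lurie's
treatment of homotopy idempotents~\cite{Lur}.  Guba and Sapir~\cite{GS}
identified $F$ as the diagram group of $\langle x \mid x^2 = x \rangle$, a
result equivalent to Theorem~\ref{thm:main}, as explained in~\cite{FL}.  An
account in terms of polygraphs, again decomposing maps into pairs of trees, is
in~\cite[\S C.9]{Poly}.

Two further ideas are borrowed.  Comparing everything with a chosen family of
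isomorphisms, and checking the comparison only on generators, is the method of
Mac Lane's coherence theorem~\cite{Mac}; Brin~\cite{Brin} relates that proof
to the presentation of $F$.  Passing to sufficiently fine subdivisions is
familiar from Jones's construction of representations of $F$~\cite{Jon}, which
uses directed systems indexed by finite subsets and by standard dyadic
partitions.  Our maps $\mu_X$ are not required to be compatible with
refinement.  As far as we know, defining them for all finite sets by arbitrary
choice, and proving the theorem in this way, is new.

\medskip

The definitions are collected in~\S\ref{sec:term}, and the whole proof is
in~\S\ref{sec:proof}.

\section{Terminology}
\label{sec:term}

\smallheading{Thompson's group $F$}

Let $m$ and $n$ be natural numbers, possibly $0$.  Call an increasing
homeomorphism $f\colon [0,m] \to [0,n]$ \demph{dyadic} if its graph consists
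of finitely many line segments, each having slope $2^k$ for some
$k \in \mathbb{Z}$ and endpoints with dyadic rational coordinates.  On each
segment $f(x) = 2^k x + d$ with $d$ a dyadic rational, so $f$ and $f^{-1}$
preserve the dyadic rationals.  It follows that composites and inverses of
dyadic maps are dyadic.  \demph{Thompson's group $F$} is the group of dyadic
maps $[0,1] \to [0,1]$.

\smallheading{Monoidal categories}

As in~\cite{FL}, monoidal categories and monoidal functors are strict.  So a
\demph{monoidal category} is a category $\cat{M}$ with a functor
$\otimes\colon \cat{M} \times \cat{M} \to \cat{M}$ that is strictly
associative and has a strict unit object $I$.  A \demph{monoidal functor}
preserves $\otimes$ and $I$ exactly.  We abbreviate $M^{\otimes n}$ to $M^n$,
with $M^0 = I$.

Let $\cat{P}$ be the groupoid with the natural numbers as objects, in which
the maps $m \to n$ are the dyadic maps $[0,m] \to [0,n]$.  It is monoidal,
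with $m \otimes m' = m + m'$ and unit $0$.  The tensor product of
$f\colon m \to n$ and $g\colon m' \to n'$ places them side by side:
\[
(f \otimes g)(x) =
\begin{cases}
f(x)         & \text{if } 0 \leq x \leq m, \\
n + g(x - m) & \text{if } m \leq x \leq m + m'.
\end{cases}
\]
We write $h\colon 1 \otimes 1 = 2 \to 1$ for the halving map $h(x) = x/2$.

\smallheading{Freely generated}

An \demph{idempotent object} of a monoidal category is a pair $(M, \mu)$ with
$\mu\colon M \otimes M \to M$ an isomorphism.  For example, $(1, h)$ is an
idempotent object of $\cat{P}$.  An idempotent object $(A, \alpha)$ of
$\cat{A}$ \demph{freely generates} $\cat{A}$ if, whenever $(M, \mu)$ is an
idempotent object of a monoidal category $\cat{M}$, exactly one monoidal
functor $\cat{A} \to \cat{M}$ sends $A$ to $M$ and $\alpha$ to $\mu$.  Like
any universal property, this determines the triple $(\cat{A}, A, \alpha)$ up
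to isomorphism.

\smallheading{Automorphism group}

We write $\Aut_{\cat{A}}(A)$ for the group of invertible maps $A \to A$ in
$\cat{A}$.  Thus $\Aut_{\cat{P}}(1) = F$ by definition.

\section{Proof of the Theorem}
\label{sec:proof}

We show that $(1, h)$ freely generates $\cat{P}$.  The first step is to see
that it generates $\cat{P}$ at all.

\begin{lemma}
\label{lemma:generate}
Every map in $\cat{P}$ can be obtained from $h$ and identities by taking
composites, inverses and tensor products.
\end{lemma}

\begin{proof}
Call a map in $\cat{P}$ a \emph{scaling} if it has the form $x \mapsto 2^k x$.
The scaling $2n \to n$ is $h^{\otimes n}$, and every scaling is a composite of
such maps or of their inverses.  So the lemma holds for scalings.

Now take any $f\colon m \to n$.  Choose $j \geq 0$ so that the breakpoints of
$f$ lie in $2^{-j}\mathbb{Z}$, then $k \geq 0$ so that the slopes of $f$ are
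all at least $2^{j-k}$.  The map
\[
g\colon 2^j m \to 2^k n, \qquad g(x) = 2^k f(2^{-j} x),
\]
is affine on each interval $[i, i+1]$ between consecutive integers, with slope
in $\{1, 2, 4, \ldots\}$.  Hence $g$ is a tensor product of scalings
$1 \to 2^l$, and $f$ is a composite of $g$ and two scalings.
\end{proof}

A \demph{subdivision} of $n$ is any finite set $X$ with
$\{0, 1, \ldots, n\} \subseteq X \subseteq [0,n]$.  We write $\pcs{X}$ for the
number of pieces into which it cuts $[0,n]$, which is one less than its
cardinality.  For subdivisions $X$ of $m$ and $Y$ of $n$, put
\[
X \otimes Y = X \cup (m + Y).
\]
Every subdivision of $m + n$ is uniquely of this form, and
$\pcs{X \otimes Y} = \pcs{X} + \pcs{Y}$.

From now on, fix an idempotent object $(M, \mu)$ of a monoidal category
$\cat{M}$.

\begin{lemma}
\label{lemma:family}
There are isomorphisms $\mu_X\colon M^{\pcs{X}} \to M^n$, one for each
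$n \geq 0$ and each subdivision $X$ of $n$, such that
\begin{align}
\mu_{X \otimes Y} &= \mu_X \otimes \mu_Y
  && \text{for all subdivisions $X$ and $Y$,} \label{eq:tensor} \\
\mu_{h(X)} &= \mu \circ \mu_X
  && \text{for all subdivisions $X$ of $2$.} \label{eq:halve}
\end{align}
\end{lemma}

\begin{proof}
For each $p \geq 1$ fix any isomorphism $c_p\colon M^p \to M$; for instance,
$c_1 = \id_M$ and $c_{p+1} = \mu \circ (c_p \otimes \id_M)$.  We first define
$\mu_Z$ for subdivisions $Z$ of $1$, by recursion on $\pcs{Z}$.  If
$1/2 \notin Z$, put $\mu_Z = c_{\pcs{Z}}$.  If $1/2 \in Z$, then
$Z = h(X \otimes Y)$ for unique subdivisions $X$ and $Y$ of $1$, each with
fewer pieces than $Z$, and we put $\mu_Z = \mu \circ (\mu_X \otimes \mu_Y)$.

A subdivision $X$ of $n$ is uniquely $X_1 \otimes \cdots \otimes X_n$ with
each $X_i$ a subdivision of $1$.  Put
$\mu_X = \mu_{X_1} \otimes \cdots \otimes \mu_{X_n}$, meaning $\id_I$ when
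$n = 0$.  Both equations hold by construction.
\end{proof}

Fix such a family.  Say that $\phi\colon M^m \to M^n$ \demph{realizes} a map
$f\colon m \to n$ of $\cat{P}$ if there is a subdivision $S$ of $m$ such that
$f(S)$ is a subdivision of $n$ and
\begin{equation}
\label{eq:realize}
\phi \circ \mu_X = \mu_{f(X)}
\qquad \text{for all subdivisions $X \supseteq S$ of $m$.}
\end{equation}
We call $S$ a \demph{witness}.  The equation makes sense because $f(X)$ is
then a subdivision of $n$ and, $f$ being a bijection, $\pcs{f(X)} = \pcs{X}$.

\begin{lemma}
\label{lemma:realize}
\begin{enumerate}
\item \label{item:unique}
A map in $\cat{P}$ has at most one realization, and any realization is
invertible.
\item \label{item:base}
$\id_{M^n}$ realizes $\id_n$, and $\mu$ realizes $h$.
\item \label{item:closed}
If $\phi$ realizes $f$ and $\psi$ realizes $g$, then $\phi^{-1}$ realizes
$f^{-1}$, $\psi \circ \phi$ realizes $g \circ f$ (when the latter is defined),
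and $\phi \otimes \psi$ realizes $f \otimes g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(\ref{item:unique}), take two realizations of $f$, and let $X$ be the
union of a witness for each.  By~\eqref{eq:realize}, both are equal to the
isomorphism $\mu_{f(X)} \circ \mu_X^{-1}$.

For~(\ref{item:base}), the set $\{0, \ldots, n\}$ is a witness for the
identity, and $\{0, 1, 2\}$ is a witness for $\mu$ by~\eqref{eq:halve}.

For~(\ref{item:closed}), let $S$ and $T$ be witnesses for $\phi$ and $\psi$.
If $Y \supseteq f(S)$ then $f^{-1}(Y) \supseteq S$, so
$\phi^{-1} \circ \mu_Y = \mu_{f^{-1}(Y)}$.  Thus $f(S)$ is a witness for the
inverse.  If $X \supseteq S \cup f^{-1}(T)$ then $f(X) \supseteq T$, so
\[
\psi \circ \phi \circ \mu_X = \psi \circ \mu_{f(X)} = \mu_{g(f(X))}.
\]
Thus $S \cup f^{-1}(T)$ is a witness for the composite.  Finally, a
subdivision containing $S \otimes T$ has the form $X \otimes Y$ with
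$X \supseteq S$ and $Y \supseteq T$, and by~\eqref{eq:tensor},
\[
(\phi \otimes \psi) \circ \mu_{X \otimes Y}
= \mu_{f(X)} \otimes \mu_{g(Y)}
= \mu_{f(X) \otimes g(Y)}
= \mu_{(f \otimes g)(X \otimes Y)}.
\]
Thus $S \otimes T$ is a witness for the tensor product.
\end{proof}

\begin{propn}
\label{propn:free}
The idempotent object $(1, h)$ freely generates $\cat{P}$.
\end{propn}

\begin{proof}
By Lemmas~\ref{lemma:generate} and~\ref{lemma:realize}, every map $f$ in
$\cat{P}$ has exactly one realization.  Call it $G(f)$, and put $G(n) = M^n$.
Parts~(\ref{item:base}) and~(\ref{item:closed}) of Lemma~\ref{lemma:realize}
now say that $G\colon \cat{P} \to \cat{M}$ is a monoidal functor with
$G(h) = \mu$.  Any monoidal functor sending $1$ to $M$ and $h$ to $\mu$ agrees
with $G$ on objects, and agrees with it on maps by
Lemma~\ref{lemma:generate}.
\end{proof}

Hence $(\cat{A}, A, \alpha) \cong (\cat{P}, 1, h)$, and so
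\[
\Aut_{\cat{A}}(A) \cong \Aut_{\cat{P}}(1) = F.
\]
This proves Theorem~\ref{thm:main}.

\medskip

We close with an illustration.  Let
$f = h \circ (\id_1 \otimes h) \circ (h^{-1} \otimes \id_1) \circ h^{-1}$,
an element of $F$.  Its four factors move the set
$X = \{0, \frac14, \frac12, 1\}$ as follows:
\[
\textstyle
\{0, \frac14, \frac12, 1\}
\mapsto \{0, \frac12, 1, 2\}
\mapsto \{0, 1, 2, 3\}
\mapsto \{0, 1, \frac32, 2\}
\mapsto \{0, \frac12, \frac34, 1\}.
\]
Each stage is a subdivision, so the proof of Lemma~\ref{lemma:realize} shows
that $X$ is a witness for $G(f)$.  With $c_1 = \id_M$ we have
$\mu_X = \mu \circ (\mu \otimes \id_M)$ and
$\mu_{f(X)} = \mu \circ (\id_M \otimes \mu)$, and
$\mu_{f(X)} \circ \mu_X^{-1}$ is the expected composite.  If further points
are added to $X$, dyadic or not, then arbitrary maps $c_p$ may enter $\mu_X$.
But the same ones enter $\mu_{f(X)}$, and they cancel.

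\end{document}
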